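\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On a short proof of the local helicity balance for weak solutions of the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros and Titi proved that weak solutions of the three-dimensional Euler equations with slightly more than half a derivative in $L^3$ satisfy a local helicity balance, whose defect term is a limit of third-order increments. We give a short, self-contained proof of their theorem which needs neither paradifferential calculus nor $L^p$ estimates for the pressure. All products are defined by the duality of $H^{1/2}$ and $H^{-1/2}$. One exact identity then shows that the third-order increment flux has a continuous divergence with respect to the separation, and the theorem is read off at separation zero. The sufficient condition for helicity conservation and the four-thirds law follow in a few lines each.
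\end{abstract}

\noindent \textbf{Mathematics Subject Classification:} 35Q31 (primary), 35D30, 76F02 (secondary)

\section{Introduction}
Besides the kinetic energy, smooth flows of an ideal incompressible fluid preserve the helicity, which measures the linking of vortex lines \cite{moffatt,moreau}. This note concerns the local form of that conservation law for rough flows. On the torus $\T^3 = (\R/2\pi\mathbb{Z})^3$ and a finite time interval $(0,T)$, the velocity $u$ and the pressure $p$ obey the Euler equations
\begin{equation} \label{euler}
\partial_t u + \nabla \cdot (u \otimes u) + \nabla p = 0, \qquad \nabla \cdot u = 0,
\end{equation}
and the vorticity $\omega = \nabla \times u$ obeys
\begin{equation} \label{vorticity}
\partial_t \omega + \nabla \cdot (u \otimes \omega - \omega \otimes u) = 0.
\end{equation}
We denote the helicity density, its flux and the residual of the local conservation law by
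\begin{equation} \label{residual}
h \coloneqq u \cdot \omega, \qquad J \coloneqq (u \cdot \omega) u + \big( p - \tfrac12 |u|^2 \big) \omega, \qquad R \coloneqq \partial_t h + \nabla \cdot J.
\end{equation}
Smooth solutions have $R = 0$. For weak solutions, conditions under which the total helicity is constant were found in \cite{chae,ccfs,derosa}, among other works. In the opposite direction, solutions with a prescribed generalised helicity were constructed in \cite{gkn}.

Duchon and Robert \cite{duchon} expressed the residual of the local energy law through cubic velocity increments. Wang, Wei and Ye \cite{wwy} did the same for $R$ when the vorticity is a suitably integrable function. Boutros and Titi \cite[Theorem 2.7]{bt} allowed the vorticity to be a distribution. They showed, for $u \in L^\infty_t H^{1/2+}_x \cap L^3_t W^{1/2+,3}_x$, that
\begin{equation} \label{goal}
2R = - \lim_{\epsilon \to 0} \int_{\R^3} \nabla \phi_\epsilon (\xi) \cdot F(\xi) \, d\xi, \qquad F \coloneqq (\delta u \cdot \delta \omega) \, \delta u - \tfrac12 |\delta u|^2 \, \delta \omega,
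\end{equation}
where $\phi_\epsilon$ is a mollifier and $\delta f = f(x+\xi,t) - f(x,t)$. Their proof interprets the products by Bony's calculus, estimates the pressure in $W^{1/2+,3/2}$, enlarges the class of test functions, and matches the mollified equations with the expanded increments term by term.

At the same time, Inversi and Sorella \cite{inversi} obtained a local balance on general domains for \emph{bounded} velocities in $L^2_t H^{1/2}_x$, with the defect written through the commutator of \cite{cet}. Their theorem does not contain \eqref{goal}, because the formula is different and functions in $W^{1/2+,3}$ may be unbounded.

We prove the theorem of Boutros and Titi in full from two observations. The first is that in three dimensions $W^{1/2+,3} \subset L^6$, so H\"older's inequality places $u \otimes u$ in $H^{1/2}$. The pressure then lies in $H^{1/2}$ by Parseval's identity, and both can be paired with $\omega \in H^{-1/2}$. The second is that these weak solutions satisfy the exact identity
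\begin{equation} \label{informal}
\partial_t (\delta u \cdot \delta \omega) + \nabla_x \cdot \big[ (\delta u \cdot \delta \omega) u - \tfrac12 |\delta u|^2 \omega + \delta p \, \delta \omega \big] + \nabla_\xi \cdot F = R(x,t) + R(x+\xi,t).
\end{equation}
Its proof multiplies the equations only by functions of an independent space variable, so there are no commutators. The first two terms of \eqref{informal} are continuous in $\xi$ and vanish at $\xi = 0$. Hence $\nabla_\xi \cdot F$ is continuous and equals $2R$ at $\xi = 0$, which is \eqref{goal}.

Several of the ideas have earlier sources. Products are defined by $H^{1/2}$ duality in \cite{inversi}, and our Lemma \ref{productlemma} is a special case of the classical multiplication rules for Sobolev spaces. Doubling of variables is due to Kruzhkov \cite{kruzhkov}. Fjordholm and Wiedemann \cite{fjordholm} applied it to the energy of weak Euler solutions, with the test function that we use. Identity \eqref{informal} is a helical counterpart of Hill's equation \cite{hill} for $|\delta u|^2$, and its statistical version goes back to Gomez, Politano and Pouquet \cite{gomez}. The link between the energy defect and the K\'arm\'an--Howarth--Monin relation is discussed in \cite{duchon,eyink}. What we add is the remark that the hypothesis of \cite{bt} already suffices for $H^{1/2}$ duality, and the use of \eqref{informal} with $R$ as a source term, which leaves no remainder terms to identify.

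The paper is arranged as follows. Section \ref{eulersection} contains the proof of the local balance and the resulting condition for helicity conservation. In Section \ref{scalingsection} we deduce the four-thirds law, and Section \ref{conclusion} concludes. The two inequalities that we need are proved in Appendix \ref{appendix}. Apart from elementary Fourier analysis and distribution theory, we rely only on the Sobolev embedding stated there.

Repeated indices are summed, and $(\nabla \cdot (a \otimes b))_k = \partial_j (a_j b_k)$. We abbreviate $L^r((0,T);X(\T^3))$ to $L^r(X)$, and $\frac12+$ stands for some exponent larger than $\frac12$. The bracket $\langle \cdot, \cdot \rangle$ is the pairing in $x$, and subscripts indicate pairings in more variables.

\section{The local helicity balance} \label{eulersection}
Following \cite{inversi}, we define the product of $f \in H^{1/2}(\T^3)$ and $k \in H^{-1/2}(\T^3)$ by
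\begin{equation} \label{product}
\langle f k, \psi \rangle \coloneqq \langle k, \psi f \rangle, \qquad \psi \in C^\infty(\T^3).
\end{equation}
By inequality \eqref{ineq2} and the embedding $H^3 \subset C^1$, this is a bounded bilinear map from $H^{1/2} \times H^{-1/2}$ to $H^{-3}$. It gives a meaning to the notion of solution used in \cite{bt}.

\begin{definition} \label{solutiondef}
Let $u \in L^\infty(H^{1/2+})$ be divergence-free with zero spatial mean, and let $\omega = \nabla \times u$. The pair $(u,\omega)$ is a \emph{functional vorticity solution} if \eqref{vorticity} holds in $\mathcal{D}'(\T^3 \times (0,T))$.
\end{definition}

\begin{remark}
The mean vanishes because in \cite{bt} the velocity is recovered from $\omega$ by the Biot--Savart law. Any mean which is constant in time would serve equally well. Some such normalisation is needed, since \eqref{vorticity} does not determine the evolution of the mean.
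\end{remark}

For the rest of the paper $(u,\omega)$ is a functional vorticity solution with $u \in L^3(W^{1/2+,3})$. We fix $s \in (\frac12,1)$ such that $u \in L^3(W^{s,3})$. Inequality \eqref{ineq1} gives
\begin{equation} \label{regularity}
u \in L^3(H^{1/2}), \qquad \omega \in L^3(H^{-1/2}), \qquad u \otimes u \in L^{3/2}(H^{1/2}).
\end{equation}
We first recover the momentum equation.

\begin{proposition} \label{pressureprop}
Let $p$ be the solution with zero mean of $-\Delta p = \partial_j \partial_k (u_j u_k)$. Then $p \in L^{3/2}(H^{1/2})$ and \eqref{euler} holds in the sense of distributions. In particular $\partial_t u \in L^{3/2}(H^{-1/2})$ and $\partial_t \omega \in L^{3/2}(H^{-3/2})$.
\end{proposition}
\begin{proof}
For $m \neq 0$ we have $\widehat{p}(m) = - m_j m_k |m|^{-2} \widehat{u_j u_k}(m)$, so the regularity of $p$ follows from \eqref{regularity}. The identity
\[
\nabla \times \big( \nabla \cdot (u \otimes u) \big) = \nabla \cdot (u \otimes \omega - \omega \otimes u)
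\]
holds for the spatial mollifications of $u$, and hence for $u$ by the continuity of \eqref{product}. Thus $\partial_t u + \nabla \cdot (u \otimes u) + \nabla p$ has zero curl, by \eqref{vorticity}. It also has zero divergence and zero mean, so all its spatial Fourier coefficients vanish. The last claim follows from \eqref{euler} and its curl.
\end{proof}

Next we fix the meaning of two-point expressions. By a \emph{monomial} we mean a component of $\omega$ multiplied by $p$ or by one or two components of $u$, where any of the factors may carry a prime. A monomial $M$ can be read in two ways.
\begin{itemize}
\item As a distribution $M$ in $(x,y,t)$. The unprimed factors are multiplied together in the variable $x$ and the primed ones in an independent variable $y \in \T^3$. We then take the tensor product of the two groups at each time.
\item As a family of distributions $M(\xi)$ in $(x,t)$. A prime now means $f' = f(\cdot + \xi, t)$. We multiply the factors other than $\omega$, and then apply \eqref{product}.
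\end{itemize}
Both readings extend linearly to sums of monomials. In particular $h$, $J$, $R$ and $F(\xi)$ are now defined.

\begin{lemma} \label{readinglemma}
For every monomial $M$, the map $\xi \mapsto M(\xi)$ is continuous with values in $L^1(H^{-3})$. Moreover, for $\varphi \in \mathcal{D}(\T^3 \times (0,T))$ and $\chi \in C^\infty(\T^3)$,
\begin{equation} \label{readings}
\big\langle M, \varphi(x,t) \chi(y-x) \big\rangle_{x,y,t} = \int_{\T^3} \chi(\xi) \, \langle M(\xi), \varphi \rangle_{x,t} \, d\xi.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{product}, \eqref{ineq1} and H\"older's inequality in time, $M(\xi) \in L^1(H^{-3})$ is a bounded multilinear function of its factors $u \in L^3(W^{s,3})$, $\omega \in L^3(H^{-1/2})$ and $p \in L^{3/2}(H^{1/2})$. Translations are isometric and strongly continuous on these three spaces, which proves the continuity.

If all factors are mollified in space, \eqref{readings} is the substitution $y = x + \xi$. When the mollification is removed, $M(\xi)$ converges in $L^1(H^{-3})$ uniformly in $\xi$, by the same multilinear bound. The left-hand side converges too, because the tensor product is bounded from $H^{-3}(\T^3) \times H^{-3}(\T^3)$ to $H^{-6}(\T^6)$.
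\end{proof}

\begin{remark}
This proof shows that each of our products is the limit of the pointwise products of the mollified factors. The products in \cite{bt} are also continuous extensions of the pointwise product, so the two interpretations give the same distributions.
\end{remark}

We come to the main step, which is the precise form of \eqref{informal}. We write $\delta f = f' - f$ and
\[
A \coloneqq (\delta u \cdot \delta \omega) u - \tfrac12 |\delta u|^2 \omega + \delta p \, \delta \omega.
\]

\begin{proposition} \label{twopoint}
Let $\varphi \in \mathcal{D}(\T^3 \times (0,T))$. The vector field $G(\xi) \coloneqq \langle F(\xi), \varphi \rangle_{x,t}$ is continuous, and its distributional divergence is the continuous function
\begin{equation} \label{gdef}
g(\xi) \coloneqq \big\langle R, \varphi + \varphi(\cdot - \xi, \cdot) \big\rangle_{x,t} + \big\langle (\delta u \cdot \delta \omega)(\xi), \partial_t \varphi \big\rangle_{x,t} + \big\langle A(\xi), \nabla \varphi \big\rangle_{x,t}.
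\end{equation}
In particular, $g(0) = 2 \langle R, \varphi \rangle_{x,t}$.
\end{proposition}
\begin{proof}
The continuity of $G$ and $g$ follows from Lemma \ref{readinglemma}. The value of $g(0)$ is clear, as the increments vanish at $\xi = 0$.

To compute the divergence we work in the variables $(x,y,t)$. Multiplying out $A$ gives
\[
A_j = J_j - \big( \omega_k' \, u_j u_k + \omega_j' \, p \big) - u_k' \big( u_j \omega_k - \omega_j u_k \big) + \Big[ h' u_j - \big( p' + \tfrac12 |u'|^2 \big) \omega_j + p' \omega_j' \Big].
\]
Primed quantities do not depend on $x$, and $u$ and $\omega$ are divergence-free. So the square bracket has zero divergence in $x$, and \eqref{euler} and \eqref{vorticity} yield
\begin{equation} \label{divx}
\nabla_x \cdot A = \nabla \cdot J + \omega' \cdot \partial_t u + u' \cdot \partial_t \omega.
\end{equation}
Exchanging $x$ and $y$ changes the sign of each increment, and therefore turns $A$ into
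\[
(\delta u \cdot \delta \omega) u' - \tfrac12 |\delta u|^2 \omega' + \delta p \, \delta \omega = A + F.
\]
Hence \eqref{divx} also gives
\begin{equation} \label{divy}
\nabla_y \cdot (A + F) = (\nabla \cdot J)' + \omega \cdot \partial_t u' + u \cdot \partial_t \omega'.
\end{equation}
The last two terms of \eqref{divx} and of \eqref{divy} add up to $\partial_t (u \cdot \omega' + u' \cdot \omega)$. The product rule is valid here: the spatial Fourier coefficients of $u \cdot \omega'$ are $\widehat{u}(m,t) \cdot \widehat{\omega}(n,t)$, and both factors are absolutely continuous in $t$ by Proposition \ref{pressureprop}. Since $u \cdot \omega' + u' \cdot \omega = h + h' - \delta u \cdot \delta \omega$, the sum of \eqref{divx} and \eqref{divy} is
\begin{equation} \label{doubled}
\partial_t (\delta u \cdot \delta \omega) + (\nabla_x + \nabla_y) \cdot A + \nabla_y \cdot F = R + R'.
\end{equation}

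We test \eqref{doubled} with $\varphi(x,t) \chi(y-x)$, where $\chi \in C^\infty(\T^3)$. The operator $\nabla_x + \nabla_y$ differentiates only $\varphi$, and $\nabla_y$ differentiates only $\chi$. By \eqref{readings} we obtain
\begin{equation} \label{divergence}
- \int_{\T^3} \nabla \chi(\xi) \cdot G(\xi) \, d\xi = \int_{\T^3} \chi(\xi) g(\xi) \, d\xi,
\end{equation}
which is the claim.
\end{proof}

Let $\phi \in C_c^\infty(\R^3)$ have integral one and put $\phi_\epsilon(\xi) = \epsilon^{-3} \phi(\xi/\epsilon)$. We do not require $\phi$ to be radial. The approximate defect terms of \cite{bt} are
\[
D_{1,\epsilon} \coloneqq \int_{\R^3} \nabla \phi_\epsilon(\xi) \cdot \delta u \, (\delta \omega \cdot \delta u) \, d\xi, \qquad D_{2,\epsilon} \coloneqq \int_{\R^3} \nabla \phi_\epsilon(\xi) \cdot \delta \omega \, |\delta u|^2 \, d\xi.
\]
By Lemma \ref{readinglemma}, these are integrals of continuous functions with values in $L^1(H^{-3})$.

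\begin{theorem}[Boutros and Titi {\cite[Theorem 2.7]{bt}}] \label{main}
Let $(u,\omega)$ be a functional vorticity solution with $u \in L^3((0,T);W^{1/2+,3}(\T^3))$. Then the limit
\[
D \coloneqq \lim_{\epsilon \to 0} \big( D_{1,\epsilon} - \tfrac12 D_{2,\epsilon} \big)
\]
exists in $\mathcal{D}'(\T^3 \times (0,T))$ and does not depend on $\phi$. It satisfies
\begin{equation} \label{balance}
2 \partial_t (u \cdot \omega) + 2 \nabla \cdot (p \omega) + \nabla \cdot \big[ 2 (u \cdot \omega) u - |u|^2 \omega \big] + D = 0 \quad \text{in } \mathcal{D}'(\T^3 \times (0,T)).
\end{equation}
\end{theorem}
\begin{proof}
For small $\epsilon$ we may take $\chi = \phi_\epsilon$, extended periodically, in \eqref{divergence}. As $g$ is continuous,
\[
\big\langle D_{1,\epsilon} - \tfrac12 D_{2,\epsilon}, \varphi \big\rangle_{x,t} = \int_{\R^3} \nabla \phi_\epsilon \cdot G \, d\xi = - \int_{\R^3} \phi_\epsilon \, g \, d\xi \xrightarrow[]{\epsilon \to 0} - g(0) = -2 \langle R, \varphi \rangle_{x,t}.
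\]
Thus $D = -2R$ for every $\phi$, which by \eqref{residual} is \eqref{balance}.
\end{proof}

\begin{remark}
The assumption $u \in L^\infty(H^{1/2+})$ was never used. Of the space $W^{s,3}$ we used only the continuity of translations and the fact that its norm controls $\| f \|_{L^6} + [f]_3$, in the notation of Appendix \ref{appendix}. The same proof therefore works if one assumes only the endpoint regularity $u \in L^3(L^6 \cap B^{1/2}_{3,2})$.
\end{remark}

The conservation criterion of \cite[Proposition 2.10 and Theorem 2.11]{bt} is now immediate.

\begin{corollary} \label{conservation}
In the setting of Theorem \ref{main}, suppose that $\langle F(\xi), \varphi \rangle_{x,t} = o(|\xi|)$ as $\xi \to 0$, for each test function $\varphi$. Then $D = 0$. Whenever $D = 0$, the total helicity $\mathcal{H}(t) = \langle \omega(t), u(t) \rangle$ is equal to a constant for almost every $t$.
\end{corollary}
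\begin{proof}
The integral $\int |\xi| \, |\nabla \phi_\epsilon(\xi)| \, d\xi$ does not depend on $\epsilon$, and the support of $\phi_\epsilon$ shrinks to the origin. So $G(\xi) = o(|\xi|)$ implies $\int \nabla \phi_\epsilon \cdot G \, d\xi \to 0$, that is, $D = 0$. Testing \eqref{balance} with functions of $t$ alone then shows that $\mathcal{H} \in L^1(0,T)$ has zero distributional derivative.
\end{proof}

The hypothesis in \cite{bt} is that, for all $\psi$,
\[
\big| \langle \delta u \, (\delta \omega \cdot \delta u), \psi \rangle \big| + \big| \langle \delta \omega \, |\delta u|^2, \psi \rangle \big| \leq C(t) |\xi| \sigma(|\xi|) \| \psi \|_{W^{1/2,\infty}},
\]
with $C \in L^1(0,T)$ and $\sigma(r) \to 0$ as $r \to 0$. After integration in time, each of the two terms of $G$ is then $o(|\xi|)$. So the corollary applies, and its proof also shows that $D_{1,\epsilon}$ and $D_{2,\epsilon}$ tend to zero separately.

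\section{On the four-thirds law for the helicity} \label{scalingsection}
The scaling law of \cite{gomez} was proved for the present class of solutions in \cite[Theorem 4.1]{bt}. That proof repeats the derivation of the balance for a special family of mollifiers, following Novack \cite{novack}. With Proposition \ref{twopoint} at hand, the divergence theorem is enough. We write $dS$ for the area measure on $\mathbb{S}^2$.

\begin{theorem} \label{scaling}
Under the assumptions of Theorem \ref{main},
\[
\lim_{r \to 0} \frac{1}{4 \pi r} \int_{\mathbb{S}^2} n \cdot F(rn) \, dS(n) = - \frac43 \cdot \frac{D}{4} \quad \text{in } \mathcal{D}'(\T^3 \times (0,T)).
\]
\end{theorem}
\begin{proof}
The divergence theorem holds for a continuous field with continuous distributional divergence, as one sees by mollifying the field. Hence
\[
\frac{1}{4 \pi r} \int_{\mathbb{S}^2} n \cdot G(rn) \, dS(n) = \frac{1}{4 \pi r^3} \int_{|\xi| < r} g(\xi) \, d\xi \xrightarrow[]{r \to 0} \frac{g(0)}{3} = - \frac13 \langle D, \varphi \rangle_{x,t}. \qedhere
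\]
\end{proof}

\begin{remark}
In \cite{bt} the limits in Theorems \ref{main} and \ref{scaling} are also shown to exist in the space $Y = W^{-1,1}((0,T);W^{-2,1}(\T^3))$. Our argument gives this as well. Since $W^{1,\infty}$ is the dual of $W^{-1,1}$, inequality \eqref{ineq2} and the density of smooth functions show that the product \eqref{product} is bounded with values in $W^{-1,1}$. Thus \eqref{gdef} has the form $g(\xi) = \langle K(\xi), \varphi \rangle_{x,t}$ with $K$ continuous into $Y$. Both limits are, up to constant factors, limits of averages of $K$ near the origin.
\end{remark}

\section{Conclusion} \label{conclusion}
The local helicity balance of Boutros and Titi rests on one product estimate and on the identity \eqref{doubled}. The existence of the defect, its independence of the mollifier and the four-thirds law all express the same fact, namely that $\nabla_\xi \cdot F$ is continuous at $\xi = 0$. We have not revisited the other parts of \cite{bt}, which verify the conservation criterion in particular function spaces and treat the inviscid limit and magnetohydrodynamics.

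\appendix
\section{Two product inequalities} \label{appendix}
Let $\delta_z f = f(\cdot + z) - f$. For $\frac12 < s < 1$ we use the norm
\[
\| f \|_{W^{s,3}} = \| f \|_{L^3} + \bigg( \int_{|z| < 1} \frac{\| \delta_z f \|_{L^3}^3}{|z|^{3+3s}} \, dz \bigg)^{1/3}.
\]
The Sobolev embedding theorem \cite[Theorem 6.7]{dnpv} states that $W^{s,3}(\T^3)$ embeds continuously into $L^{3/(1-s)}(\T^3)$, and hence into $L^6(\T^3)$.

\begin{lemma} \label{productlemma}
For $\frac12 < s < 1$ and functions on $\T^3$ we have
\begin{align}
\| f_1 f_2 \|_{H^{1/2}} &\leq C \| f_1 \|_{W^{s,3}} \| f_2 \|_{W^{s,3}}, \label{ineq1} \\
\| \psi f \|_{H^{1/2}} &\leq C \| \psi \|_{W^{1,\infty}} \| f \|_{H^{1/2}}. \label{ineq2}
\end{align}
In particular, taking $f_2 = 1$ gives $W^{s,3} \subset H^{1/2}$.
\end{lemma}
\begin{proof}
Put $[f]_q^2 \coloneqq \int_{|z|<1} \| \delta_z f \|_{L^q}^2 |z|^{-4} \, dz$. By rescaling, $\int_{|z|<1} |e^{i m \cdot z} - 1|^2 |z|^{-4} \, dz$ is comparable to $|m|$ for $m \in \mathbb{Z}^3$. So by Parseval's identity, $\| f \|_{L^2} + [f]_2$ is an equivalent norm on $H^{1/2}$. H\"older's inequality in $z$ gives
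\[
[f]_3^2 \leq \| f \|_{W^{s,3}}^2 \bigg( \int_{|z|<1} |z|^{6s-6} \, dz \bigg)^{1/3},
\]
and the integral is finite because $s > \frac12$. Thus $\| f \|_{L^6} + [f]_3 \leq C \| f \|_{W^{s,3}}$.

From $\delta_z (f_1 f_2) = f_1(\cdot + z) \, \delta_z f_2 + f_2 \, \delta_z f_1$ and $\frac16 + \frac13 = \frac12$ we get
\[
[f_1 f_2]_2 \leq \| f_1 \|_{L^6} [f_2]_3 + \| f_2 \|_{L^6} [f_1]_3, \qquad \| f_1 f_2 \|_{L^2} \leq \| f_1 \|_{L^6} \| f_2 \|_{L^3},
\]
which proves \eqref{ineq1}. The same formula gives $\| \delta_z (\psi f) \|_{L^2} \leq \| \psi \|_{W^{1,\infty}} \big( \| \delta_z f \|_{L^2} + |z| \| f \|_{L^2} \big)$. This proves \eqref{ineq2}, since $|z|^{-2}$ is integrable on the unit ball.
\end{proof}

\end{document}
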